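# Full completeness for ludics with repetitions: variables, fixed points, and one finite test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basaldella and Faggian proved that ludics with repetitions is fully complete for finite strategies and constant-only polarized MELL. Basaldella and Terui added the additives and removed finiteness, still for constant-only formulas. We prove full completeness for polarized linear logic with exponentials, additives, propositional variables, positive second-order quantifiers, and arbitrarily nested least and greatest fixed points. With orthogonality defined by termination, membership in a behaviour coincides with the thread condition for non-wellfounded proofs. For a closed sequent without fixed points, one finite test suffices, even against infinite non-linear designs. We also show that the finiteness conjecture of Basaldella and Faggian is false for their orthogonality as formally defined.

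## 1. Introduction

### Previous results

- Girard [G] proved full completeness of linear ludics for the Π¹ sequents of a polarized second-order MALL. There are no exponentials. Variables require a uniformity condition based on partial equivalence relations.
- Basaldella and Faggian [BF, §11.5] added repetitions. They proved that every finite, deterministic, daimon-free, material strategy in the interpretation of a sequent of MELLS interprets a proof. MELLS has no variables, additives or fixed points.
- Basaldella and Terui [BT1] extended this to the additives and removed finiteness, using termination as orthogonality. Their formulas have no variables or fixed points. Their countermodel depends on the design to be refuted and is in general infinite. They obtain finite countermodels for linear designs, and state in their introduction that finite models "are not sufficient to refute infinite proof attempts".
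- In [BT2] the same authors treat recursive types by replacing termination with safety. Recursive equations then have unique solutions, so induction and coinduction are not distinguished.
- Baelde, Doumane and Saurin [BDS] interpret μMALL, which has no exponentials. They prove completeness for *essentially finite* designs (a finite computation followed by a copycat) and decidability of semantic inclusion. Pavaux [Pa] proves internal completeness for linear inductive data types.

Outside ludics, Clairambault [Cl] models nested fixed points by games equipped with winning conditions. For λ-calculus realizability, completeness at types with positive quantifiers is due to Labib-Sami and to Farkh and Nour; see [FN, Pi].

### New results

1. **Full completeness (Theorem 1)** holds for all Π¹ sequents with exponentials, additives, variables, μ and ν. Designs need not be finite, regular or linear. Quantifiers are plain intersections, and the model contains no winning condition on infinite plays. When propositional variables occur, we require that no abstraction of the design accepts every name. Finite designs satisfy this, and it cannot be dropped (Proposition 10). For regular designs and quantifier-free sequents, membership is decidable (Corollary 6).
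2. **One finite test suffices (Theorem 8)** for a closed sequent without fixed points. For the sequents of [BF] and [BT1], the test has size linear in the sequent. This gives the finite model property for all non-linear designs, contrary to the sentence quoted above, with a model that does not depend on the design.
3. **The finiteness conjecture** of [BF, §11.2] is false in the model defined there (Proposition 9).

We do not treat quantifiers on the left. Our calculus for fixed points is non-wellfounded, and we do not claim completeness for the finitary induction rules used in [BDS].

We use the term syntax of Terui [T], including its primitive identities. The idea of building a countermodel from a branch is from [BT1]. Ordinal approximants and threads are standard in the μ-calculus [SE, NW], and [CD] has a related soundness argument. The main new step is in Proposition 5: the countermodel built from a branch without a good thread belongs to the required behaviours, at any alternation depth.

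## 2. The model

### 2.1 Designs and poles

Fix a countably infinite set of *names* $a,b,c,\dots$, each with a finite arity. It includes a name $\mathsf n$ of each arity $n$. Positive and negative *designs* are the possibly infinite terms
$$P::=\Omega\ \Big|\ \bigwedge_{j\in J}P_j\ \Big|\ N|\bar a\langle N_1,\dots,N_n\rangle,\qquad\qquad N::=x\ \Big|\ \sum_a a(\vec x).P_a .$$
Here $J$ is countable and arities are respected. Designs have finitely many free variables and are taken up to renaming of bound variables. The *daimon* $\dagger$ is the empty conjunction.

An *abstraction* $\sum_a a(\vec x).P_a$ has one component for each name. It *accepts* $a$ if $P_a\ne\Omega$. We omit components equal to $\Omega$, and write $\varnothing$ for the abstraction that accepts nothing. An *identity* is an occurrence of a variable that is not the head of an application. A design is:

- *cut-free* if the head of every application is a variable;
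- *proof-like* if it is cut-free and contains no conjunction, so that it is deterministic and daimon-free;
- *finite* if it has finitely many nodes other than $\Omega$;
- *selective* if none of its abstractions accepts every name.

A *value* is a closed abstraction, and $\mathcal V$ is the set of values. Closed positive designs reduce by
$$\Big(\sum_a a(\vec x).P_a\Big)\Big|\,\bar b\langle\vec W\rangle\to P_b[\vec W/\vec x],\qquad\qquad \bigwedge_{j\in J}P_j\to P_j\quad(j\in J).$$

A *pole* is a set $\mathbb P$ of closed positive designs such that $\Omega\notin\mathbb P$ and, for $P\neq\Omega$,
$$P\in\mathbb P\iff\text{every one-step reduct of }P\text{ is in }\mathbb P .$$
In particular $\dagger\in\mathbb P$. Two poles matter here.

- **Termination**, $\mathbb P_t$: every maximal reduction sequence from $P$ is finite and ends in $\dagger$.
- **Fair termination**, $\mathbb P_f$: whenever $P\to^*Q$, we have $Q\to^*\dagger$.

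A *behaviour* is a set of the form $\{V\in\mathcal V: Q[V/z]\in\mathbb P\text{ for all }Q\in\mathbf T\}$, where $\mathbf T$ is a set of positive designs with at most $z$ free.

### 2.2 Formulas and sequents

Formulas are the finite expressions
$$A::=X\ \Big|\ \neg\sum_{a\in I}a(A_{a,1},\dots,A_{a,n_a})\ \Big|\ \forall X.A\ \Big|\ \mu X.A\ \Big|\ \nu X.A ,$$
where $I$ is a finite set of names and $n_a$ is the arity of $a$. The second form is called a *negation*. It is the synthetic connective $!\big((\bigoplus_{a\in I}A_{a,1}\otimes\dots\otimes A_{a,n_a})^\perp\big)$ of polarized linear logic.

In $\mu X.A$ and $\nu X.A$, each free occurrence of $X$ in $A$ must lie under an even, nonzero number of negations. A formula is *constant* if it is built from negations only. We write $\top$ for the negation with $I=\emptyset$, and put $K_c=\neg c(\top,\dots,\top)$.

For a valuation $\rho$ of the variables in subsets of $\mathcal V$, put $[\![X]\!]\rho=\rho(X)$ and
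$$\Big[\!\!\Big[\neg\sum_{a\in I}a(\vec A_a)\Big]\!\!\Big]\rho=\Big\{V:\ V|\bar a\langle\vec W\rangle\in\mathbb P\text{ for all }a\in I\text{ and }\vec W\in\prod_i[\![A_{a,i}]\!]\rho\Big\}.$$
The set $[\![\forall X.A]\!]\rho$ is the intersection of the sets $[\![A]\!]\rho[X\mapsto S]$ over all behaviours $S$. The sets $[\![\mu X.A]\!]\rho$ and $[\![\nu X.A]\!]\rho$ are the least and greatest fixed points of the monotone map $S\mapsto[\![A]\!]\rho[X\mapsto S]$.

If the free variables denote behaviours, so does the formula. Indeed, a negation always denotes a behaviour, behaviours are closed under intersection, and a fixed point equals its unfolding.

A *sequent* $\mathcal S$ is $\Gamma\vdash$ or $\Gamma\vdash A$, where $\Gamma=x_1:A_1,\dots,x_k:A_k$. We rename its bound type variables apart and view its formulas as a forest of syntax trees. The roots in $\Gamma$ are *left* nodes and the root of $A$ is a *right* node. The side changes exactly when we pass from a negation to one of its arguments.

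The sequent is **Π¹** if all its $\forall$ nodes are right nodes. *All sequents below are Π¹.* A sequent is *atom-free* if it has no $\forall$ and no free type variable.

A design *for* $\mathcal S$ has its free variables declared in $\Gamma$. It is positive for $\Gamma\vdash$ and negative for $\Gamma\vdash A$. Such a design $D$ belongs to $[\![\mathcal S]\!]$ if, for every valuation $\rho$ in behaviours and every substitution $\sigma$ with $\sigma(x_i)\in[\![A_i]\!]\rho$,
$$D\sigma\in\mathbb P\quad\text{(positive case)},\qquad\qquad D\sigma\in[\![A]\!]\rho\quad\text{(negative case)}.$$

Write $D'\sqsubseteq D$ if $D'$ results from $D$ by replacing some positive subdesigns by $\Omega$. A design is *material* if it is $\sqsubseteq$-minimal in $[\![\mathcal S]\!]$.

### 2.3 Relation to the earlier models

The strategies of [BF] are cut-free, identity-free designs over the names $\mathsf n$. An action $(\xi,I_n)$ becomes the name $\mathsf n$, pointers become variable bindings, and τ-sums become non-empty conjunctions. The abstract machine of [BF] implements the reduction above [CH].

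In [BF, §9.1], an interaction succeeds if its normal form is non-empty and each of its views extends to a view ending in $\dagger$. This is the pole $\mathbb P_f$. The orthogonality of [BT1] is $\mathbb P_t$, with nested conjunctions flattened.

Both papers treat constant formulas, and put only cut-free, identity-free designs in behaviours. This difference does not affect our results, for two reasons.

- For constant formulas, all proofs below can be read among identity-free designs. These are closed under reduction, and every test we build is identity-free.
- The associativity theorems of both papers say that normalizing the components of an interaction does not change its normal form. By induction on $A$, an identity-free value then lies in our $[\![A]\!]$ exactly when its normal form lies in theirs.

In [BF], "material" means that every part of the design is visited by some test. This agrees with minimality: erasing an unvisited subdesign changes no outcome, while erasing a visited one makes $\Omega$ reachable.

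## 3. The calculus and the main theorem

The *head form* $A^\circ$ is obtained by repeating two operations at the root:

- replace $\eta X.B$ by $B[\eta X.B/X]$, for $\eta\in\{\mu,\nu\}$;
- replace $\forall X.B$ by $B[Y/X]$, with $Y$ a fresh *eigenvariable*.

Each step removes one leading binder, so the process ends in a variable or a negation. All eigenvariables and declared variables on a branch are chosen distinct, and their choice is ignored when comparing derivations. By the Π¹ condition, the second operation is never used on a formula of the context.

Put $N\cdot a(\vec y)=P_a$ if $N=\sum_a a(\vec y).P_a$, and $x\cdot a(\vec y)=x|\bar a\langle\vec y\rangle$. The rules are as follows.

- **(Ax)** $\Gamma\vdash x:A$ holds if $A^\circ$ and $\Gamma(x)^\circ$ are the same variable.
- **(Neg)** Suppose $A^\circ=\neg\sum_{a\in I}a(\vec A_a)$. Infer $\Gamma\vdash N:A$ from the premises $\Gamma,\vec y:\vec A_a\vdash N\cdot a(\vec y)$, for $a\in I$.
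- **(Pos)** Suppose $\Gamma(x)^\circ=\neg\sum_{b\in I}b(\vec A_b)$ and $a\in I$. Infer $\Gamma\vdash x|\bar a\langle\vec N\rangle$ from the premises $\Gamma\vdash N_i:A_{a,i}$, for $1\le i\le n_a$.
- **(And)** Infer $\Gamma\vdash\bigwedge_{j\in J}P_j$ from the premises $\Gamma\vdash P_j$, for $j\in J$.

Derivations may be non-wellfounded. Contraction and weakening are implicit. On formulas built from the connectives $\neg\mathsf n(\cdots)$, the rules (Pos) and (Neg) are those of MELLS, in the presentation of [BF, Appendix A.2].

### Walks and threads

A *walk* in the syntax forest of $\mathcal S$ moves from a node to an immediate subformula, or from a μ- or ν-bound variable back to its binder.

Every infinite walk has a unique *dominant binder*: a μ or ν node that is visited infinitely often and in whose subtree the walk eventually stays. To see this, take a node $u$ nearest to the root among those visited infinitely often. The walk can leave the subtree of $u$ only by jumping to a proper ancestor of $u$, which happens finitely often. After that it returns to $u$ only by jumps, so $u$ is a fixed-point binder.

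An *occurrence* in a derivation is a declaration $x:A$, or the *goal* $A$ of a judgment $\Gamma\vdash N:A$. In (Pos), the goals of the premises are *children* of the declaration of the head variable. In (Neg), the new declarations are children of the goal.

Each occurrence has a finite walk, defined as follows.

- An occurrence in the end sequent has the one-node walk at its root.
- Computing the head form continues this walk to the *head walk*. An unfolding or instantiation moves from the binder to its body. A fixed-point variable, which stands for the formula substituted for it, moves back to its binder. Each $\forall$ step is labelled by its eigenvariable.
- The walk of a child is the head walk of its parent, followed by the step to the corresponding argument.

If the head form is a variable $Y$, the head walk ends either at the free variable $Y$, or at a $\forall$-bound variable whose binder was last crossed with label $Y$.

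A *thread* of a branch is an infinite sequence of occurrences on that branch, starting in the end sequent, each a child of the previous one. It determines an infinite walk. The thread is *good* if the dominant binder is a left μ or a right ν. A derivation is **valid** if every infinite branch has a good thread.

### Proofs

A *proof* $\pi$ is a valid derivation without (And), with the designs erased. We keep the variable chosen in (Ax), and the variable and name chosen in (Pos). Without fixed points there are no threads, so proofs are finite by König's lemma.

The design $D(\pi)$ is read off the rules, with (Neg) producing an abstraction $\sum_{a\in I}$. The *η-expansion* of a derivable design hereditarily replaces each identity $x$ to which (Neg) is applied by $\sum_{a\in I}a(\vec y).x|\bar a\langle\vec y\rangle$. It leaves identity-free designs unchanged.

**Theorem 1 (full completeness).** Take the pole $\mathbb P_t$. Let $D$ be a cut-free design for a Π¹ sequent $\mathcal S$. Assume that $D$ is selective or that $\mathcal S$ is atom-free.

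1. $D\in[\![\mathcal S]\!]$ if and only if $D$ has a valid derivation.
2. If $D$ is proof-like and material in $[\![\mathcal S]\!]$, then its η-expansion is $D(\pi)$ for exactly one proof $\pi$ of $\mathcal S$. Conversely, every $D(\pi)$ is proof-like, selective and material in $[\![\mathcal S]\!]$.

For example, let $L(x)=x|\bar{\mathsf 1}\langle\mathsf 1(y).L(y)\rangle$ and $A_\eta=\eta X.\neg\mathsf 1(\neg\mathsf 1(X))$. The derivation of $x:A_\eta\vdash L(x)$ has one branch and one thread. So $L(x)$ belongs to $[\![x:A_\mu\vdash]\!]$ but not to $[\![x:A_\nu\vdash]\!]$.

In Sections 4–6 the pole is arbitrary unless stated otherwise.

## 4. Runs

One lemma about approximants serves for both soundness and completeness. For a monotone map $F$ on the subsets of $\mathcal V$, define by ordinal recursion
$$F_\alpha=\bigcup_{\beta<\alpha}F(F_\beta),\qquad\qquad F^\alpha=\bigcap_{\beta<\alpha}F(F^\beta).$$
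Then $\mu F=\bigcup_\alpha F_\alpha$ and $\nu F=\bigcap_\alpha F^\alpha$.

A *claim* is a tuple $(u,\rho,V,\epsilon)$. Here $u$ is a node of the syntax forest, identified with its subformula, $V$ is a value and $\epsilon$ is a sign. The valuation $\rho$ is defined on the free variables of $\mathcal S$ and on the variables bound strictly above $u$. The claim is *true* if $\epsilon=+$ and $V\in[\![u]\!]\rho$, or if $\epsilon=-$ and $V\notin[\![u]\!]\rho$.

A *run* is a sequence of true claims that starts at a root and proceeds by the following steps.

- **(R1)** From a negation, go to an argument. Keep $\rho$, reverse the sign, and take any value.
- **(R2)** From $\forall X.B$, go to $B$. Keep the value and sign, and assign a behaviour to $X$.
- **(R3)** From $u=\eta Z.B$, go to $B$, keeping the value $V$ and the sign $\epsilon$. With $F(S)=[\![B]\!]\rho[Z\mapsto S]$, assign to $Z$:
  - if $(\eta,\epsilon)=(\mu,+)$, the set $F_\alpha$ for the least $\alpha$ with $V\in F(F_\alpha)$;
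  - if $(\eta,\epsilon)=(\nu,-)$, the set $F^\alpha$ for the least $\alpha$ with $V\notin F(F^\alpha)$;
  - otherwise, the fixed point $[\![u]\!]\rho$.
- **(R4)** From a fixed-point variable, go to its binder. Keep the value and sign, and restrict $\rho$.

The nodes of a run form a walk. Since fixed-point variables lie under an even number of negations from their binders, the sign in a given run depends only on the side of the node.

**Lemma 2.**

(a) A finite run ending at a fixed-point binder or fixed-point variable can be extended by (R3) or (R4), respectively.

(b) In an infinite run, the dominant binder is a ν with sign $+$ or a μ with sign $-$.

*Proof.* (a) For (R3), the new claim is true by the choice of $\alpha$, or by the fixed-point equation.

For (R4), the restricted valuation and the sign are those of the last visit to the binder. The variable $Z$ still has the set assigned at that visit. If this set is the fixed point, there is nothing to prove. Otherwise we have $V\in F_\alpha\subseteq\mu F$ with sign $+$, or $V\notin F^\alpha\supseteq\nu F$ with sign $-$.

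(b) Suppose the dominant binder is $u=\mu Z.B$ with sign $+$. Once the run stays in the subtree of $u$, every visit to $u$ has the same valuation, and hence the same map $F$.

Suppose one such visit assigns $F_\alpha$ to $Z$. The next visit comes by (R4) from a true claim $V'\in F_\alpha$. So $V'\in F(F_\beta)$ for some $\beta<\alpha$, and the next ordinal chosen is smaller than $\alpha$. This gives an infinite descending sequence of ordinals.

If $u$ is a ν with sign $-$, the same argument applies, since $V'\notin F^\alpha$ gives $V'\notin F(F^\beta)$ for some $\beta<\alpha$. ∎

By (a), a run along the walk of an occurrence can be *continued to the head*, that is, along the head walk, keeping its value and sign. At a $\forall$ node with sign $+$, any behaviour may be chosen. With sign $-$, some behaviour keeps the claim true.

Let $\zeta$ assign behaviours to free variables and eigenvariables. A run along a labelled walk *respects* $\zeta$ if it starts with the valuation $\zeta$ on the free variables and uses $\zeta(Y)$ at each step labelled $Y$. The description of head walks in Section 3 gives:

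> **(∗)** If an occurrence has head form $Y$, the last claim of a run along its head walk that respects $\zeta$ concerns membership in $\zeta(Y)$.

## 5. Soundness

**Proposition 3.** For every pole, a design with a valid derivation of $\mathcal S$ belongs to $[\![\mathcal S]\!]$.

*Proof.* Suppose that a valuation $\zeta$ and a substitution $\sigma$ witness $D\notin[\![\mathcal S]\!]$. We construct a branch, extending $\sigma$ to the new declarations and $\zeta$ to the new eigenvariables.

To each occurrence on the branch we attach a run along its walk. This run respects $\zeta$ and extends the run of the parent. We maintain three conditions.

- The run of a declaration $x$ ends with value $\sigma(x)$ and sign $+$.
- The run of the goal of $\Gamma\vdash N:A$ ends with value $N\sigma$ and sign $-$.
- Each judgment $\Gamma\vdash P$ on the branch has $P\sigma\notin\mathbb P$.

They hold at the root. Consider the rule applied to the current judgment.

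*(And).* By the definition of a pole, some $P_j\sigma\notin\mathbb P$. Take premise $j$.

*(Pos).* Continue the run of the head variable $x$ to the head. It then says that $\sigma(x)$ lies in the interpretation of a negation. Since $\sigma(x)|\bar a\langle\vec N\sigma\rangle\notin\mathbb P$, some $N_i\sigma$ lies outside the interpretation of the corresponding argument. Take premise $i$ and apply (R1).

*(Neg).* Continue the run of the goal to the head, recording in $\zeta$ the behaviours chosen at $\forall$ nodes. The run says that $N\sigma$ lies outside the interpretation of a negation. So there are $a\in I$ and values $\vec W$, lying in the interpretations of the arguments of $a$, with $N\sigma|\bar a\langle\vec W\rangle\notin\mathbb P$.

Take premise $a$, put $\sigma(\vec y)=\vec W$, and apply (R1) for each new declaration. The design $(N\cdot a(\vec y))\sigma$ is either $N\sigma|\bar a\langle\vec W\rangle$ or its unique reduct. So it is not in $\mathbb P$.

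*(Ax).* Continue the runs of the goal and of the declaration $x$ to their common head form $Y$. By (∗), $\sigma(x)\notin\zeta(Y)$ and $\sigma(x)\in\zeta(Y)$. So this case does not arise.

The branch is therefore infinite, and has a good thread. That thread carries an infinite run with sign $+$ on the left and $-$ on the right. Its dominant binder is thus a μ with sign $+$ or a ν with sign $-$. This contradicts Lemma 2(b). ∎

## 6. Completeness

It suffices to treat positive sequents. If $N\in[\![\Gamma\vdash A]\!]$ and $k$ is fresh, then
$$k|\bar{\mathsf 1}\langle N\rangle\in[\![\Gamma,k:\neg\mathsf 1(A)\vdash]\!].\tag{1}$$
This sequent is again Π¹. Its first rule leads to $N:A$, the variable $k$ is never used again, and dominant binders and their sides are unchanged.

### 6.1 Bad branches

At most one rule applies to any judgment. Applying the rules upwards from a cut-free design $D$ therefore gives a unique *search tree*, on which walks and threads are defined as before. A judgment to which no rule applies is *stuck*. There are three kinds.

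- **(S1)** $\Gamma\vdash\Omega$.
- **(S2)** $\Gamma\vdash x|\bar a\langle\vec N\rangle$, where $\Gamma(x)^\circ$ is a variable, or a negation whose index set omits $a$.
- **(S3)** $\Gamma\vdash N:A$, where $A^\circ$ is a variable $X$ and $N$ is not a variable $y$ with $\Gamma(y)^\circ=X$.

A branch is *bad* if it ends in a stuck judgment, or is infinite and has no good thread. Thus $D$ has a valid derivation exactly when there is no bad branch.

Let $D$ be positive and satisfy the hypothesis of Theorem 1. Fix a bad branch, and write $A_x$ for the formula declared for $x$ on it.

Define a substitution $\theta$ on the free type variables and the eigenvariables of the branch. It sends all of them to $\top$, with one exception. If the branch ends in (S3), put $\theta(X)=K_c$, choosing $c$ as follows.

- If $N$ is an abstraction, $c$ is a name that $N$ does not accept.
- If $N$ is a variable, $c$ is a name that does not occur in $\mathcal S$.

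This is the only place where the argument needs selectivity. Case (S3) cannot arise when $\mathcal S$ is atom-free.

Let $(M_x)$ be a family of values indexed by the variables declared on the branch. Let $r$ be a (Pos) step of the branch, and suppose the branch continues with premise $i$. Since the branch is bad, there are two possibilities, and we define a design $E_r$ with free variables among $\vec z$ accordingly.

- The next step is (Neg), and the branch takes premise $b$, declaring $y_1,\dots,y_m$. Put $E_r=z_i|\bar b\langle M_{y_1},\dots,M_{y_m}\rangle$.
- Premise $i$ is stuck, of kind (S3). Put $E_r=z_i|\bar c\langle\varnothing,\dots,\varnothing\rangle$.

We say that $(M_x)$ *follows the branch* if:

- **(F1)** $M_x$ accepts only names in the index set of the negation $A_x^\circ\theta$;
- **(F2)** for each (Pos) step $r$ with head $x$ and name $a$, and all values $\vec W$, we have $M_x|\bar a\langle\vec W\rangle\to^+E_r[\vec W/\vec z]$.

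Write $P[M]$ for the result of substituting $M_x$ for each free variable $x$ of $P$.

**Lemma 4.** Suppose $(M_x)$ follows the branch. If the branch is finite, then $D[M]\to^*\Omega$. If it is infinite, then $D[M]$ has an infinite reduction sequence.

*Proof.* Let $P$ and $P'$ be the designs of two consecutive positive judgments on the branch. We claim that $P[M]\to^+P'[M]$. For (And) this is immediate. Otherwise $P=x|\bar a\langle\vec N\rangle$ and $P'=N_i\cdot b(\vec y)$. By (F2),
$$P[M]\to^+N_i[M]\,\big|\,\bar b\langle M_{y_1},\dots,M_{y_m}\rangle ,$$
which equals or reduces to $P'[M]$. This proves the claim, and the lemma for infinite branches.

If the branch ends in (S1), we have reached $\Omega$. If it ends in (S2), then $\theta$ is constantly $\top$. By (F1), $M_x$ does not accept $a$, so one more step gives $\Omega$.

If it ends in (S3), then (F2) leads to $N[M]|\bar c\langle\varnothing,\dots,\varnothing\rangle$. It remains to check that $N[M]$ does not accept $c$. For an abstraction $N$, this is the choice of $c$. For $N=y$, the formula $A_y^\circ$ is either a negation with names from $\mathcal S$, or a variable other than $X$, which $\theta$ sends to $\top$. In both cases (F1) applies. ∎

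### 6.2 The countermodel

**Proposition 5.** Let $D$ satisfy the hypothesis of Theorem 1. If its search tree has a finite bad branch, then $D\notin[\![\mathcal S]\!]$ for every pole. If it has an infinite bad branch, then $D\notin[\![\mathcal S]\!]$ for $\mathbb P_t$.

*Proof.* By (1), we may assume $D$ is positive. Let $R(x,a)$ be the countable set of (Pos) steps of the branch with head $x$ and name $a$. Define the values $M_x$ by simultaneous guarded corecursion:
$$M_x=\begin{cases}\displaystyle\sum_{a\in I}a(\vec z).\bigwedge_{r\in R(x,a)}E_r&\text{if }A_x^\circ\text{ is a negation with index set }I,\\[3mm] c(\vec z).\dagger&\text{if }A_x^\circ\text{ is a variable }Y\text{ and }\theta(Y)=K_c,\\[1mm] \varnothing&\text{if }A_x^\circ\text{ is a variable }Y\text{ and }\theta(Y)=\top.\end{cases}$$
This family follows the branch. By Lemma 4, $D[M]$ is outside the pole.

Put $\zeta(Y)=[\![\theta(Y)]\!]$. It remains to show that $M_x\in[\![A_x]\!]\zeta$ for each $x$ in the end sequent.

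Call a run an *objection to $x$* if it goes along the walk of the declaration $x$, respects $\zeta$, and ends with value $M_x$ and sign $-$.

**Claim.** Every objection to a declaration $x$ on the branch extends to an objection to a grandchild of $x$ on the branch.

Continue the run to the head. No $\forall$ is met, because we are on the left. If $A_x^\circ$ were a variable $Y$, then (∗) would give $M_x\notin\zeta(Y)$. This is false, since $c(\vec z).\dagger\in[\![K_c]\!]$ and $[\![\top]\!]=\mathcal V$.

So the run ends at a negation. Hence there are $a\in I$ and values $\vec W$, lying in the interpretations of the arguments of $a$ under the current valuation, such that $M_x|\bar a\langle\vec W\rangle\notin\mathbb P$. By the definition of $M_x$, some $r\in R(x,a)$ satisfies
$$E_r[\vec W/\vec z]\notin\mathbb P.\tag{2}$$

Let $i$ be the premise that the branch takes at $r$. Its goal is a child of $x$. Extend the run to this goal by (R1), with value $W_i$ and sign $+$. Continue to the head, choosing $\zeta(Y)$ at each $\forall$ step labelled $Y$. This is allowed because the sign is $+$.

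If this premise were stuck, (∗) would give $W_i\in[\![K_c]\!]$. Then $W_i|\bar c\langle\varnothing,\dots,\varnothing\rangle\in\mathbb P$, contradicting (2).

So the next step is (Neg), and the branch takes some premise $b$, declaring $y_1,\dots,y_m$. The run says that $W_i$ lies in the interpretation of a negation whose index set contains $b$. But (2) says that $W_i|\bar b\langle M_{y_1},\dots,M_{y_m}\rangle\notin\mathbb P$. Hence some $M_{y_j}$ lies outside the interpretation of the $j$-th argument of $b$. One step (R1) gives an objection to $y_j$. This proves the claim.

Now suppose $M_x\notin[\![A_x]\!]\zeta$ for some $x$ in the end sequent. This is an objection of length one. Iterating the claim gives a thread of the branch, carrying an infinite run with sign $-$ on the left and $+$ on the right.

A finite branch has no thread, so the branch is infinite. By Lemma 2(b), the dominant binder is a right ν or a left μ. So the thread is good, although the branch is bad. This contradiction completes the proof. ∎

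## 7. Proof of Theorem 1, and regular designs

Part 1 follows from Propositions 3 and 5.

For part 2, let $D$ have a valid derivation. The following argument works for every pole. Define $|D|\sqsubseteq D$ by erasing, in each abstraction to which (Neg) is applied, the components outside the index set $I$. No rule inspects these components. So $|D|$ has a valid derivation, and $|D|\in[\![\mathcal S]\!]$ by Proposition 3.

Let $D'\sqsubseteq D$ with $D'\in[\![\mathcal S]\!]$. Then $D'$ also satisfies the hypothesis of the theorem. Its search tree copies that of $D$ until it meets an erased subdesign, where it is stuck. Proposition 5 excludes this, so $|D|\sqsubseteq D'$. Therefore $D$ is material exactly when $D=|D|$.

If $D$ is proof-like and material, erasing the designs from its derivation gives a proof $\pi$. Since $D=|D|$, the design $D(\pi)$ is the η-expansion of $D$.

Conversely, for any proof $\pi$, the search tree of $D(\pi)$ erases to $\pi$. This gives uniqueness, and shows that $D(\pi)$ has a valid derivation and equals $|D(\pi)|$. It is proof-like by construction, and selective because index sets are finite. ∎

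Call a proof-like design *regular* if it is given by a finite expression and finitely many equations $G_j(\vec x_j)=P_j$, where each $P_j$ is a finite application. In these expressions, calls $G_k(\vec y)$ with variables as arguments may stand for positive subdesigns. Regular designs are selective, and may be infinite and non-linear.

**Corollary 6.** For the pole $\mathbb P_t$, it is decidable whether a regular design belongs to the interpretation of a quantifier-free sequent.

*Proof.* In each judgment of the search tree, delete the declarations of variables that do not occur in the current finite expression. These declarations have no further children. Replace each formula by the last node of its walk, which determines it in the absence of quantifiers.

The current expression is either a subexpression of the given data, possibly with some variables identified, or a variable, or $x|\bar a\langle\vec y\rangle$ with $a$ occurring in $\mathcal S$. So only finitely many judgments remain, up to renaming. The search tree is thus the unfolding of a computable finite graph, and we can check that no vertex is stuck.

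A nondeterministic Büchi automaton recognizes the infinite paths that have a good thread. It guesses the thread, storing the position of the current occurrence in the current judgment. It also guesses a left μ or right ν node, and checks that the walk eventually stays in its subtree and visits it infinitely often.

Validity says that this automaton accepts every infinite path from the root. This is an inclusion of ω-regular languages, which is decidable [Bü]. Now apply Theorem 1. ∎

## 8. One finite test

In this section there are no fixed points. Fix a sequent $\mathcal S$ and a name $c\ne\mathsf 1$ that does not occur in it.

Call a formula *left* if each of its quantifiers lies under an odd number of negations, and *right* if each lies under an even number. A closed left formula is a negation.

We define a value $U_A$ for each closed left formula $A$, and a positive design $T_B[z]$ for each closed right formula $B$:
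$$\begin{aligned}U_{\neg\sum_{a\in I}a(\vec A_a)}&=\sum_{a\in I}a(\vec z).\bigwedge_{i}T_{A_{a,i}}[z_i],\\ T_{\neg\sum_{b\in I}b(\vec B_b)}[z]&=\bigwedge_{b\in I}z|\bar b\langle U_{B_{b,1}},\dots,U_{B_{b,n_b}}\rangle,\\ T_{\forall X.B}[z]&=T_{B[\top/X]}[z]\wedge T_{B[K_c/X]}[z].\end{aligned}$$
The recursion decreases the pair (number of quantifiers, size) lexicographically. Note that $U_\top=\varnothing$.

These designs are finite, cut-free and identity-free. They are linear in the sense of [BT1], because all arguments of applications are closed. For constant formulas, their size is linear in that of the formula.

**Lemma 7.** For every pole, $U_A\in[\![A]\!]$, and $T_B[V]\in\mathbb P$ for all $V\in[\![B]\!]$.

*Proof.* We argue by simultaneous induction. Let $a\in I$ and $W_i\in[\![A_{a,i}]\!]$. The unique reduct of $U_A|\bar a\langle\vec W\rangle$ is $\bigwedge_iT_{A_{a,i}}[W_i]$. Its conjuncts are in $\mathbb P$ by induction, so $U_A\in[\![A]\!]$.

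If $B$ is a negation, each conjunct of $T_B[V]$ is in $\mathbb P$, because $U_{B_{b,j}}\in[\![B_{b,j}]\!]$ by induction. For a quantifier, use $[\![\forall X.B]\!]\subseteq[\![B[C/X]]\!]$ with $C=\top$ and $C=K_c$. ∎

Let $\theta$ substitute $\top$ or $K_c$ for each free type variable of $\mathcal S$, and put $\sigma_\theta(x)=U_{\Gamma(x)\theta}$. Define
$$\mathrm{Test}_\theta(D)=D\sigma_\theta\ \text{ for }\Gamma\vdash,\qquad\qquad\mathrm{Test}_\theta(D)=T_{A\theta}[D\sigma_\theta]\ \text{ for }\Gamma\vdash A .$$
A sequent with $m$ free type variables has $2^m$ tests. A closed sequent has exactly one.

**Theorem 8.** Let $\mathcal S$ be a Π¹ sequent without fixed points, and let $D$ be a cut-free design for it. Assume that:

- the formulas of $\mathcal S$ are constant, or no abstraction of $D$ accepts $c$;
- the pole is $\mathbb P_t$, or $D$ is finite and the pole is arbitrary.

Then the following are equivalent.

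1. $D\in[\![\mathcal S]\!]$.
2. $\mathrm{Test}_\theta(D)\in\mathbb P$ for every $\theta$.
3. $D$ has a derivation with no infinite branch.

*Proof.* Lemma 7 gives 1⇒2, and Proposition 3 gives 3⇒1.

For 2⇒3 we may assume that $D$ is positive. Indeed, the test of $k|\bar{\mathsf 1}\langle N\rangle$ in (1) reduces to the test of $N$ in two forced steps.

Suppose 3 fails. Since there are no threads, the search tree has a bad branch. Define $\theta$ as in Section 6.1, using our fixed name $c$, and put $M_x=U_{A_x\theta}$ for every declaration on the branch. Condition (F1) is clear.

For (F2), take a (Pos) step $r$ with head $x$ and name $a$. Suppose the branch continues with premise $i$, whose goal is $B$. Then
$$M_x|\bar a\langle\vec W\rangle\ \to^2\ T_{B\theta}[W_i]\ \to^*\ T_{B^\circ\theta}[W_i]\ \to\ E_r[\vec W/\vec z].$$
In the middle part we choose, at each quantifier, the conjunct given by the value of $\theta$ on its eigenvariable. In the last step we choose the name $b$ taken by the branch, or the name $c$ if the premise is stuck.

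So $(M_x)$ follows the branch, and $D[M]=\mathrm{Test}_\theta(D)$. By Lemma 4, this test fails for every pole if the branch is finite. It fails for $\mathbb P_t$ if the branch is infinite.

Finally, a finite $D$ has no infinite branch. A branch passes to proper subterms until it reaches an identity. From then on, at successive judgments $\Gamma\vdash x:A$, the sum of the heights of $\Gamma(x)$ and $A$ strictly decreases. ∎

For constant formulas, Theorem 8 strengthens both earlier theorems in their own models.

- **With $\mathbb P_t$.** The design-dependent, possibly infinite countermodels of [BT1] can all be replaced by one finite linear test, of size linear in the sequent.
- **With $\mathbb P_f$.** Let $D$ be a finite, deterministic, daimon-free strategy that passes this one test. By Theorem 8 and Section 7, its material part $|D|$ interprets a MELLS proof. This contains the full completeness theorem of [BF].

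## 9. Two hypotheses that cannot be dropped

Basaldella and Faggian expected every material, deterministic, daimon-free strategy in their logical behaviours to be finite [BF, §11.2 and §12]. This holds if their orthogonality is replaced by $\mathbb P_t$, by [BT1] or Theorem 8. It fails for the orthogonality they define. The counterexample follows von Neumann's procedure for a biased coin: ask twice, and restart on one pattern of answers.

Put $o=\neg\mathsf 0()$ and $B=\neg\mathsf 2(o,o)$, and write $\lambda P$ for $\mathsf 0().P$. The sequent $x:B,\ k:o\vdash$ is the MELLS sequent $\vdash\ ?(!\bot\otimes\,!\bot),\ ?1$.

**Proposition 9.** In the model of [BF], the interpretation of this sequent contains an infinite, deterministic, daimon-free, material strategy. This strategy is not the interpretation of any MELLS proof.

*Proof.* Put $E=k|\bar{\mathsf 0}$ and define
$$G=x|\bar{\mathsf 2}\langle\lambda H,\lambda E\rangle,\qquad\qquad H=x|\bar{\mathsf 2}\langle\lambda E,\lambda G\rangle .$$
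The design $G$ is infinite, proof-like and identity-free.

Let $\sigma(x)\in[\![B]\!]$ and $\sigma(k)\in[\![o]\!]$ be cut-free, as all counter-strategies of [BF] are. Then $E\sigma\in\mathbb P_f$.

Let $\mathsf 2(z_1,z_2).Q$ be the component of $\sigma(x)$ at $\mathsf 2$. View $Q$ as a tree of non-empty conjunctions whose leaves are $\Omega$, $\dagger$ or applications. Since $\lambda\dagger\in[\![o]\!]$, we have $Q[\lambda\dagger/z_1,\lambda\dagger/z_2]\in\mathbb P_f$. Hence every leaf is $\dagger$, $z_1|\bar{\mathsf 0}$ or $z_2|\bar{\mathsf 0}$, and some leaf can be reached from every node.

We first show that $G\sigma\to^*\dagger$. If $Q$ has a leaf $\dagger$ or $z_2|\bar{\mathsf 0}$, choosing it leads to $\dagger$ or to $E\sigma$. Otherwise $Q$ has a leaf $z_1|\bar{\mathsf 0}$. Choosing it twice leads to $H\sigma$ and then to $E\sigma$.

Now take any design reachable from $G\sigma$. Either it is reachable from $E\sigma$, or, by choosing at most two leaves of $Q$, it reaches $\dagger$, $E\sigma$ or $G\sigma$. In every case it can reach $\dagger$. So $G\sigma\in\mathbb P_f$, and $G$ belongs to the interpretation of the sequent.

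The test $U_B$ offers both answers at every call. So the interaction of $G$ with $U_B$ and $U_o$ visits every part of $G$, and $G$ is material. Finally, interpretations of MELLS proofs are finite. ∎

**Proposition 10.** Selectivity cannot be omitted from Theorem 1. The sequent $x:X,\ k_0:o,\ k_1:o\vdash X$ has exactly one proof. For $\mathbb P_t$, its interpretation contains $2^{\aleph_0}$ material, proof-like, identity-free designs.

*Proof.* The only proof is (Ax). For each map $f$ from names to $\{0,1\}$, put
$$N_f=\sum_a a(\vec y).\,k_{f(a)}|\bar{\mathsf 0}.$$
Fix a behaviour $\rho(X)$ and a substitution $\sigma$ in the interpretation of the context. Put $V=\sigma(x)$ and $V'=N_f\sigma$.

We show that $Q[V/z]\in\mathbb P_t$ implies $Q[V'/z]\in\mathbb P_t$, by induction on the well-founded reduction tree of $Q[V/z]$. Clearly $Q\neq\Omega$. If $Q$ is an application with head $z$, the unique reduct of $Q[V'/z]$ is some $\sigma(k_i)|\bar{\mathsf 0}$, which is in $\mathbb P_t$. Otherwise the reducts of $Q[V/z]$ and $Q[V'/z]$ are instances of the same open designs, and the induction hypothesis applies.

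Since $V\in\rho(X)$ and $\rho(X)$ is a behaviour, it follows that $V'\in\rho(X)$. So $N_f$ belongs to the interpretation.

Erasing the component of $N_f$ at a name $c$ destroys membership, as the valuation $\rho(X)=[\![K_c]\!]$ shows. So $N_f$ is material. ∎
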